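\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[text={160mm,240mm},centering]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oc}{\mathscr{O}}
\newcommand{\gc}{\mathscr{G}}
\newcommand{\qb}{\mathbb{Q}}
\newcommand{\mf}{\mathfrak{m}}

\title[A short algebraic proof of Deng's theorem]{A Short Algebraic Proof of Deng's Theorem on Direct Images of Pluricanonical Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deng proved that $f_*(K_X^{\otimes k})\otimes L^l$ is globally generated at a regular value $y$ of $f:X\to Y$ once $l\geq k(\lfloor n/\epsilon(L,y)\rfloor+1)$, where $n=\dim Y$ and $\epsilon(L,y)$ is the Seshadri constant. We derive this in a few short steps from Koll\'ar's vanishing theorem, without $L^2$ extension, singular metrics or invariance of plurigenera. On the way we obtain the bound $l\geq k+\lfloor kn/\epsilon(L,y)\rfloor$ at every point of $Y$, critical values included.
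\end{abstract}

\maketitle
\tableofcontents

\section{\sc Introduction}

This paper gives a simpler proof of the main theorem of \cite{Den17}, which concerns the following relative form of Fujita's freeness conjecture \cite[Conjecture 1.3]{PS14}.

\begin{conjecture}[Popa--Schnell]\label{PS}
Suppose that $f:X\to Y$ is a morphism between smooth projective varieties, that $\dim Y=n$, and that $L$ is ample on $Y$. Then $f_*(K_X^{\otimes k})\otimes L^l$ is globally generated whenever $k\geq1$ and $l\geq k(n+1)$.
\end{conjecture}

Popa and Schnell settled the case where $L$ is also free. For arbitrary ample $L$, Dutta \cite{Dut17} obtained generation at general points, with a bound quadratic in $n$. Deng \cite[Theorem A]{Den17} found a bound that holds at each regular value and depends only on the local positivity of $L$ there.

\begin{thmx}[Deng]\label{main}
Take $f$, $n$ and $L$ as in Conjecture \ref{PS}, a regular value $y$ of $f$, and $k\geq1$. Then $f_*(K_X^{\otimes k})\otimes L^l$ is generated at $y$ by its global sections whenever
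\[
l\geq k\Big(\Big\lfloor\frac{n}{\epsilon(L,y)}\Big\rfloor+1\Big).
\]
\end{thmx}

Deng's proof extends pluricanonical forms from the fibre $X_y$. It uses Demailly's version of the Ohsawa--Takegoshi theorem to build P\u{a}un's infinite tower of extensions \cite{Pau07} with uniform estimates, passes to a limit singular metric, and extends once more. Iwai \cite{Iwa17} reaches a different bound at regular values, using $L^2$ extension and the positivity of the relative Bergman kernel metric. The algebraic arguments of Dutta--Murayama \cite{DM19} and Fujino \cite{Fuj19} give generation on some dense open set. The obstacle at a prescribed point is that a resolution of the relative base locus of $kK_X$ need not be smooth over $y$, even when $f$ is.

We remove this obstacle by never restricting to the fibre. A Koszul complex shows that the Seshadri criterion for generating an adjoint direct image needs no smoothness over $y$ (Lemma \ref{criterion}). One may then blow up $X$ at will, and a descending induction on $l$ gives the following statement, which we have not found in the literature.

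\begin{thmx}\label{everywhere}
Take $f$, $n$ and $L$ as in Conjecture \ref{PS}, with $f$ surjective. For every point $y\in Y$ and every $k\geq1$, the sheaf $f_*(K_X^{\otimes k})\otimes L^l$ is generated at $y$ by its global sections whenever
\[
l\geq k+\Big\lfloor\frac{kn}{\epsilon(L,y)}\Big\rfloor .
\]
In particular, the conclusion of Conjecture \ref{PS} holds at every point where $\epsilon(L,y)\geq1$.
\end{thmx}

If $L^j$ is free, then $\epsilon(L,y)\geq1/j$ everywhere. For surjections onto a smooth base, Theorem \ref{everywhere} therefore contains the generation statements of \cite[Theorem 1.4]{PS14} and \cite[Theorem 1.3]{Eji22}.

The bounds in Theorems \ref{main} and \ref{everywhere} differ only in the rounding. To pass from the second to the first, we apply Theorem \ref{everywhere} to one fibre power of $f$ and restrict to the diagonal. The whole proof consists of three lemmas, and its only substantial inputs are resolution of singularities and Koll\'ar's vanishing theorem. No weak positivity or semipositivity theorem is quoted.

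The same lemmas also give Deng's result for pairs \cite[Theorem C]{Den17}, where the bound in (b) is $n^2+2$. Sharper generic bounds are known \cite{Iwa17,DM19}.

\begin{thmx}\label{klt}
Let $(X,\Delta)$ be a projective klt $\qb$-pair with $\Delta\geq0$, and let $k\geq1$ be such that $k(K_X+\Delta)$ is Cartier. Let $f$ be a morphism from $X$ onto a smooth projective $n$-fold $Y$, and let $L$ be ample on $Y$. Then $f_*\oc_X(k(K_X+\Delta))\otimes L^l$ is globally generated on a dense open set if
\begin{enumerate}
\item[(a)] $l\geq k(n+1)+n^2-n$, or
\item[(b)] $K_Y$ is pseudo-effective and $l\geq n^2+1$.
\end{enumerate}
\end{thmx}

Several ideas below are borrowed. At general points, or where the morphism is log smooth, Lemma \ref{criterion} is due to de Cataldo \cite[Theorem 2.2]{dC98} and Dutta--Murayama \cite[Theorem C]{DM19}; the latter paper is the closest to ours in method. The Koszul argument is modelled on the Ein--Lazarsfeld proof of Skoda's theorem \cite[\S9.6]{Laz04}, and Ein and Popa \cite{EP08} combined such complexes with Koll\'ar's theorems. The use of the fixed part in Lemma \ref{root} and the descent on $l$ come from Viehweg \cite{Vie83} and Popa--Schnell \cite{PS14}. Fibre powers are Viehweg's device, also used in \cite{PS14,DM19,Fuj19}. What we add is the criterion at arbitrary points, and the way these tools are combined to reach Deng's exact bound.

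\section{\sc Technical Preliminaries}

\subsection{Definitions and Notations}
Varieties are irreducible and defined over $\mathbb C$. From now on line bundles are written additively. We fix a smooth projective variety $Y$ of dimension $n\geq1$, a point $y\in Y$ with ideal sheaf $\mf_y$, an ample line bundle $L$, and trivializations of $L$ and $K_Y$ near $y$. Fibres of morphisms need not be connected.

\begin{dfn}
Let $f:X\to Y$ be a surjective morphism of projective varieties and $P$ a line bundle on $X$. A germ $\sigma\in f_*\oc_X(P)_y$ is \emph{$l$-generated} if it is an $\oc_{Y,y}$-linear combination of elements of $H^0(X,P+lf^*L)$.
\end{dfn}

Thus $f_*\oc_X(P+lf^*L)$ is globally generated at $y$ exactly when every germ is $l$-generated. By Serre's theorem this holds for all $l\gg0$.

\subsection{Seshadri Constants}
Let $\pi:Y'\to Y$ be the blow-up of $y$, with exceptional divisor $E$. The Seshadri constant $\epsilon:=\epsilon(L,y)>0$ is the largest real number for which $\pi^*L-\epsilon E$ is nef. This agrees with the definition by curves through $y$ \cite[Proposition 5.1.5]{Laz04}. For $t>n/\epsilon$ and $0\leq j\leq n$, the class
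\begin{equation}\label{nefbig}
t\pi^*L-jE=\Big(t-\frac j\epsilon\Big)\pi^*L+\frac j\epsilon(\pi^*L-\epsilon E)
\end{equation}
is nef and big.

\subsection{Vanishing and Generation at a Point}
We use the following standard form of Koll\'ar's theorem \cite[Theorem 10.19]{Kol95}. An \emph{snc klt boundary} means a $\qb$-divisor with simple normal crossing support and coefficients in $[0,1)$.

\begin{thm}[Koll\'ar]\label{kollar}
Let $h:X\to Y'$ be a surjective morphism of smooth projective varieties. Let $P$ be a line bundle with $P\sim_\qb K_X+\Gamma+h^*N$, where $\Gamma$ is an snc klt boundary and $N$ is a nef and big $\qb$-divisor. Then $H^i(Y',h_*\oc_X(P))=0$ for all $i>0$.
\end{thm}

In the next lemma nothing is assumed about the smoothness of $f$ or of $\Gamma$ over $y$.

\begin{lem}\label{criterion}
Let $X$ be smooth and projective, and let $f:X\to Y$ be a surjective morphism that factors as $f=\pi\circ h$. Let $P$ be a line bundle with
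\[
P\sim_\qb K_X+\Gamma+tf^*L,
\]
where $\Gamma$ is an snc klt boundary and $t>n/\epsilon$ is rational. Then $f_*\oc_X(P)$ is globally generated at $y$.
\end{lem}

\begin{proof}
Put $\gc_j=h_*\oc_X(P)\otimes\oc_{Y'}(-jE)$ for $0\leq j\leq n$. By \eqref{nefbig} and Theorem \ref{kollar},
\[
H^i\big(Y',\gc_j(m\pi^*L)\big)=0\qquad(i>0,\ m\geq0).
\]
By the Leray spectral sequence, the case $m\gg0$ gives $R^i\pi_*\gc_j=0$ for $i>0$. The case $m=0$ then gives $H^1(Y,\pi_*\gc_n)=0$. So the global sections of $f_*\oc_X(P)=\pi_*\gc_0$ map onto $\pi_*\gc_0/\pi_*\gc_n$, a sheaf supported at $y$. By Nakayama's lemma it is enough to show that $\pi_*\gc_n\subset\mf_y\cdot\pi_*\gc_0$ near $y$.

Local coordinates $z_1,\dots,z_n$ at $y$ generate $\oc_{Y'}(-E)$ over a neighbourhood of $y$. Their Koszul complex is thus exact and locally split there. Tensoring it with $\gc_0$ gives an exact sequence
\[
0\to\gc_0\to\gc_1^{\oplus\binom n1}\to\cdots\to\gc_{n-1}^{\oplus\binom n{n-1}}\xrightarrow{(z_1,\dots,z_n)}\gc_n\to0 .
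\]
All its terms are $\pi_*$-acyclic, so it stays exact under $\pi_*$. Hence $\pi_*\gc_n=\sum_i z_i\,\pi_*\gc_{n-1}\subset\mf_y\cdot\pi_*\gc_0$.
\end{proof}

\section{\sc On the Conjecture of Popa and Schnell}

In this section $f:X\to Y$ is surjective and $X$ is smooth and projective. This loses nothing for Theorem \ref{main}: a regular value of a non-surjective $f$ lies outside $f(X)$, where the direct image is zero. We fix $k\geq1$ and set
\[
a=\lfloor n/\epsilon\rfloor+1,\qquad b=k+\lfloor kn/\epsilon\rfloor .
\]

\begin{lem}\label{root}
Let $\sigma\in f_*\oc_X(kK_X)_y$ and $s\geq1$. If $\sigma^s\in f_*\oc_X(skK_X)_y$ is $m$-generated, then $\sigma$ is $l$-generated for every integer
\[
l>\frac{k-1}{sk}\,m+\frac n\epsilon .
\]
\end{lem}

\begin{proof}
We may suppose $\sigma\neq0$. Replacing $X$ by a smooth projective birational model above it changes none of the sheaves $f_*\oc_X(jK_X)$, $j\geq1$. So we may assume that $f$ factors through $\pi$ and that
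\[
|skK_X+mf^*L|=|M|+F,
\]
where $|M|$ is free and the fixed part $F$ has simple normal crossing support. Take $M$ general in its linear system, and put $c=\frac{k-1}{sk}$. Then
\[
P:=kK_X+lf^*L-\lfloor cF\rfloor\ \sim_\qb\ K_X+\big(cM+\{cF\}\big)+(l-cm)f^*L .
\]
By Bertini's theorem $cM+\{cF\}$ is an snc klt boundary. Lemma \ref{criterion} shows that the subsheaf $f_*\oc_X(P)$ of $f_*\oc_X(kK_X+lf^*L)$ is globally generated at $y$.

Since $\sigma^s$ is $m$-generated, we have $s\operatorname{div}\sigma\geq F$ over a neighbourhood of $y$. As $c<1/s$, this gives $\operatorname{div}\sigma\geq\lfloor cF\rfloor$ there. So $\sigma$ lies in that subsheaf.
\end{proof}

\begin{proof}[Proof of Theorem \ref{everywhere}]
If $l\geq b$, then $l+1>k+kn/\epsilon$, which is the inequality $l>\frac{k-1}k(l+1)+\frac n\epsilon$. By Lemma \ref{root} with $s=1$, every $(l+1)$-generated germ is then $l$-generated. Descend from $l\gg0$ to $l=b$.
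\end{proof}

The number $b$ does not depend on $X$. We exploit this with the next lemma, which is the only place where $y$ must be a regular value.

\begin{lem}\label{diagonal}
Let $y$ be a regular value of $f$ and let $s\geq2$. There are a smooth projective variety $Z$, a surjective morphism $g:Z\to Y$, and an $\oc_Y$-linear map
\[
\rho:g_*\oc_Z(kK_Z)\longrightarrow f_*\oc_X(skK_X)\otimes\oc_Y\big(-(s-1)kK_Y\big)
\]
whose image at $y$ contains $\sigma^s$ for every $\sigma\in f_*\oc_X(kK_X)_y$.
\end{lem}

\begin{proof}
Let $W=X\times\dots\times X$ ($s$ factors) and $r=(s-1)n$. The fibre product $X\times_Y\dots\times_YX\subset W$ is locally cut out by the pull-backs $u_1,\dots,u_r$ of equations of the diagonal $Y\subset Y^s$. It is smooth over a neighbourhood of $y$, so exactly one of its components contains the diagonal $X\subset W$. Call this component $V$; its dimension is $d=\dim W-r$.

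Put $Q=K_W|_V-(s-1)K_Y$, omitting pull-backs from $Y$. Let $V^\circ\subset V$ be the open set where $du_1\wedge\dots\wedge du_r\neq0$. It is smooth and contains the fibre over $y$. On $V^\circ$, adjunction gives an isomorphism $K_V\simeq Q$, which in local frames is
\begin{equation}\label{adj}
\alpha\longmapsto\alpha\wedge du_1\wedge\dots\wedge du_r .
\end{equation}

Let $\nu:\overline V\to V$ be the normalization. \emph{We claim that \eqref{adj}, viewed as a rational map $K_{\overline V}\to\nu^*Q$, has no pole along any prime divisor $D\subset\overline V$.} This is clear if $\nu(D)$ meets $V^\circ$, so assume it does not. Since $\nu$ is finite, $\nu(D)$ has dimension $d-1$. Near a general point of $\nu(D)$, choose coordinates $w_1,\dots,w_{d+r}$ on $W$ with
\[
\nu(D)=\{w_d=\dots=w_{d+r}=0\}.
\]
Number them so that $w_d$ has the least order $e$ along $D$ among $w_d,\dots,w_{d+r}$. The functions $w_1,\dots,w_{d-1}$ are coordinates on $D$ at a general point, so $dw_1\wedge\dots\wedge dw_d$ has order exactly $e-1$ along $D$. Its image under \eqref{adj} is $\det(\partial u_i/\partial w_{d+j})_{1\leq i,j\leq r}$ times a generator of $Q$. This determinant vanishes on $\nu(D)$, hence lies in the ideal $(w_d,\dots,w_{d+r})$, hence has order at least $e$ along $D$. The claim follows.

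Let $Z\to\overline V$ be a projective resolution that is an isomorphism over the smooth locus, and let $g:Z\to Y$ be the induced morphism. By the claim, a section of $kK_Z$ over an open subset of $Y$ gives a section of $k\nu^*Q$ over that subset: first on the smooth locus of $\overline V$, then everywhere by normality. The diagonal $X\to V$ lifts to $\overline V$, because $X$ is normal and meets $V^\circ$, and $\nu$ is finite. Since $Q|_X=sK_X-(s-1)K_Y$, pulling back to $X$ defines $\rho$.

Over a neighbourhood of $y$ we have $Z=V$ and $K_Z\simeq Q$. There $\sigma\boxtimes\dots\boxtimes\sigma$ restricts to a section of $kK_Z$, and $\rho$ sends it to $\sigma^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma\in f_*\oc_X(kK_X)_y$. As $a>n/\epsilon$, we can choose $s\geq2$ with $b/s+n/\epsilon<a$. Take $g$ and $\rho$ from Lemma \ref{diagonal}.

We use Theorem \ref{everywhere} twice. Applied to $g$, it shows that $g_*\oc_Z(kK_Z)\otimes\oc_Y(bL)$ is globally generated at $y$. Applied to the identity of $Y$ with $k=1$, it gives a section $\tau\in H^0(Y,K_Y+aL)$ with $\tau(y)\neq0$. The image of
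\[
\tau^{(s-1)k}\rho:\ g_*\oc_Z(kK_Z)\otimes\oc_Y(bL)\longrightarrow f_*\oc_X(skK_X)\otimes\oc_Y(mL),\qquad m:=b+(s-1)ka,
\]
contains $\sigma^s$ at $y$. Hence $\sigma^s$ is $m$-generated. Now
\[
\frac{k-1}{sk}\,m+\frac n\epsilon\ \leq\ (k-1)a+\frac bs+\frac n\epsilon\ <\ ka ,
\]
so by Lemma \ref{root} the germ $\sigma$ is $l$-generated for every $l\geq ka$.
\end{proof}

\begin{rem}
Where $f$ is flat, the claim in Lemma \ref{diagonal} is the classical conductor inequality for a Gorenstein scheme; compare \cite{Vie83} and \cite[\S2.2]{DM19}. The computation above also covers the non-flat locus. This is why we obtain sections of the direct image itself, and not only of its reflexive hull.
\end{rem}

\begin{rem}
Deng's argument shows more than Theorem \ref{main} asserts: every $k$-canonical form on $X_y$ extends to a section of $kK_X+lf^*L$. The difference between the two statements is precisely Siu's invariance of plurigenera (see \cite{Pau07}), which we neither use nor reprove.
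\end{rem}

\section{\sc On the Case of KLT Pairs}

This section is not needed for Theorem \ref{main}. We carry a boundary through the arguments above.

\begin{proof}[Proof of Theorem \ref{klt}]
\emph{Step 1.} Suppose that $X$ is smooth, $\Delta\geq0$, $k\Delta$ is integral, and $(X,\Delta)$ is klt near $f^{-1}(y)$. We check that Lemma \ref{root} holds with $K_X+\Delta$ in place of $K_X$.

Take a log resolution $\mu:X'\to X$ of $\Delta$, of $\mf_y\cdot\oc_X$ and of the linear system $|sk(K_X+\Delta)+mf^*L|$. Write the pull-back of this system as $|M|+F$, with $|M|$ free and $M$ general. Put $K_{X'}+\Delta'=\mu^*(K_X+\Delta)$ and $c=\frac{k-1}{sk}$. Lemma \ref{criterion} applies to
\begin{align*}
P&:=\mu^*\big(k(K_X+\Delta)+lf^*L\big)-\lfloor\Delta'+cF\rfloor\\
&\sim_\qb K_{X'}+\big(cM+\{\Delta'+cF\}\big)+(l-cm)\mu^*f^*L .
\end{align*}
The negative part of $\lfloor\Delta'+cF\rfloor$ is exceptional, so $\mu_*\oc_{X'}(P)\subset\oc_X(k(K_X+\Delta)+lf^*L)$. Over a neighbourhood of $y$ we have $\lfloor\Delta'\rfloor\leq0$ and $cF\leq\operatorname{div}\mu^*\sigma$, hence $\lfloor\Delta'+cF\rfloor\leq\operatorname{div}\mu^*\sigma$. So $\sigma$ lies in $(f\mu)_*\oc_{X'}(P)$, as required. Theorem \ref{everywhere} follows for such pairs by the same descent.

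\emph{Step 2.} Let $(X,\Delta)$ be as in the theorem. On a log resolution $\mu:X''\to X$, write $K_{X''}+\Delta''=\mu^*(K_X+\Delta)+R$ with $\Delta''$ and $R$ effective and without common components. Then $k\Delta''$ and $kR$ are integral and $R$ is exceptional, so passing to $(X'',\Delta'')$ does not change the direct image. We may thus assume that $X$ is smooth and $\Delta$ is an snc klt boundary.

Set $t=n+1+\frac1k$ in case (a) and $t=\frac1k$ in case (b). In both cases $l>(k-1)t+n^2$. Moreover $K_Y+tL$ is big; in case (a) this holds because $K_Y+(n+1)L$ is nef, by Mori's cone theorem \cite[\S1.5]{Laz04}.

Generation at a point is an open condition, so it is enough to prove it at one point $y$. By \cite[Theorem 1]{EKL95}, $\epsilon(L,y)\geq1/n$ outside a countable union of proper subvarieties. Choose such a point $y$ outside the stable base locus of $K_Y+tL$, and such that over a neighbourhood of $y$ the morphism $f$ is smooth and $\Delta$ has relative simple normal crossings.

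\emph{Step 3.} In Lemma \ref{diagonal}, equip $Z$ with $\Delta_Z=\sum_ip_i^*\Delta$, where $p_i:Z\to X$ are the projections. The pair $(Z,\Delta_Z)$ is klt near $g^{-1}(y)$. The line bundle $k\Delta_Z$ is pulled back from a line bundle on $W$ whose restriction to the diagonal is $sk\Delta$. Twisting by it, the construction of $\rho$ gives the same lemma for $K_Z+\Delta_Z$ and $K_X+\Delta$.

For $s-1$ sufficiently divisible, $(s-1)k(K_Y+tL)$ has a section that does not vanish at $y$. Use it in place of $\tau^{(s-1)k}$ in the proof of Theorem \ref{main}. By Step 1 applied to $(Z,\Delta_Z)$, the power $\sigma^s$ is $m$-generated with $m=b+(s-1)kt$, for every $\sigma\in f_*\oc_X(k(K_X+\Delta))_y$. For $s$ large,
\[
\frac{k-1}{sk}\,m+\frac n\epsilon\ \leq\ (k-1)t+\frac bs+n^2\ <\ l ,
\]
and Step 1 shows that $\sigma$ is $l$-generated.
\end{proof}

\begin{thebibliography}{EKL95}

\bibitem[dC98]{dC98} M.~A. de Cataldo, \emph{Effective nonvanishing, effective global generation}, Ann. Inst. Fourier \textbf{48} (1998).

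\bibitem[Den17]{Den17} Y. Deng, \emph{Applications of the Ohsawa--Takegoshi extension theorem to direct image problems}, arXiv:1703.07279.

\bibitem[Dut17]{Dut17} Y. Dutta, \emph{On the effective freeness of the direct images of pluricanonical bundles}, arXiv:1701.08830.

\bibitem[DM19]{DM19} Y. Dutta and T. Murayama, \emph{Effective generation and twisted weak positivity of direct images}, Algebra Number Theory \textbf{13} (2019), no.~2; arXiv:1712.08723.

\bibitem[EKL95]{EKL95} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[EP08]{EP08} L. Ein and M. Popa, \emph{Global division of cohomology classes via injectivity}, Michigan Math. J. \textbf{57} (2008); arXiv:0712.3186.

\bibitem[Eji22]{Eji22} S. Ejiri, \emph{Notes on direct images of pluricanonical bundles}, arXiv:2210.05157.

\bibitem[Fuj19]{Fuj19} O. Fujino, \emph{On mixed-$\omega$-sheaves}, arXiv:1908.00171.

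\bibitem[Iwa17]{Iwa17} M. Iwai, \emph{On the global generation of direct images of pluri-adjoint line bundles}, arXiv:1712.06293.

\bibitem[Kol95]{Kol95} J. Koll\'ar, \emph{Shafarevich Maps and Automorphic Forms}, Princeton University Press, 1995.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[P\u{a}u07]{Pau07} M. P\u{a}un, \emph{Siu's invariance of plurigenera: a one-tower proof}, J. Differential Geom. \textbf{76} (2007), 485--493.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Vie83]{Vie83} E. Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983), 329--353.

\end{thebibliography}

\end{document}
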